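\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mocon}{Min-Oo Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}
\title[A short proof of hemisphere rigidity]{A Short Proof of Hemisphere Rigidity in Euclidean and Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the rigidity theorem of Huang and Wu for hemispheres in Euclidean and hyperbolic space. One explicit barrier, the same in both spaces, reduces the theorem to the second derivative test.
\end{abstract}
\maketitle

\section{Introduction}

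A lower bound on scalar curvature, together with information at infinity or on the boundary, can determine a manifold completely. For flat models this is the equality case of the positive mass theorem of Schoen--Yau \cite{SY} and Witten \cite{Wi}, and of its version with boundary due to Shi--Tam \cite{ST}. In 1995 Min-Oo proposed a spherical counterpart.

\begin{mocon}
A compact Riemannian $n$-manifold with scalar curvature $R\ge n(n-1)$, whose boundary is a totally geodesic unit sphere $\Sp^{n-1}$, is the hemisphere $\Sp^n_+$.
\end{mocon}

Brendle, Marques and Neves \cite{BMN} disproved this for $n\ge3$. It does hold under further intrinsic hypotheses, by work of Hang--Wang \cite{HW1,HW2} and Eichmair \cite{E}. Huang and Wu \cite{HuW} proved a version for hypersurfaces in $\R^{n+1}$ and $\Hy^{n+1}$, and later treated $\Sp^{n+1}$ by another method \cite{HuW2}. Our purpose is to give a simpler proof of the results of \cite{HuW}.

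Hypersurfaces are embedded and connected, as is implicit in \cite{HuW}. We write $\sigma_k$ for the $k$-th elementary symmetric function of the principal curvatures, and $H=\sigma_1$ for the mean curvature. Spheres have $H>0$ for the inward normal. A hypersurface is \emph{$k$-convex} if $\sigma_1,\dots,\sigma_k>0$. Let $r=|(x^1,\dots,x^n)|$, let $D$ be the open unit ball of $\R^n$, and in $\R^{n+1}$ put
\[
   P=\{x^{n+1}=0\},\qquad T=\{r<1\}.
\]

\begin{defn}[\cite{HuW}]\label{de:inc}
A compact hypersurface $M$, of class $C^2$ up to its boundary, satisfies the \emph{incorporation condition} if
\begin{enumerate}[\upshape (i)]
\item $\partial M$ is diffeomorphic to $\Sp^{n-1}$;
\item $\partial M$ lies in $P$, and the open region $\Omega\subset P$ that it encloses contains $T\cap P$;
\item no point of $M\cap\overline T$ lies strictly above $P$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{th:E}
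Let $M\subset\R^{n+1}$ satisfy the incorporation condition. If $\sigma_k\ge\binom nk$ on $M$ for some $1\le k\le n$, then $M$ is isometric to $\Sp^n_+$. If $k\le2$, or if $M$ is $k$-convex, condition \textup{(iii)} may be omitted.
\end{theorem}

For a graph, the boundary need not lie in a hyperplane.

\begin{theorem}\label{th:Eg}
Let $M\subset\R^{n+1}$ be the graph of $u\in C^2(D)\cap C^0(\overline D)$. Suppose that over $D$ it has $\sigma_k\ge\binom nk$ for some $1\le k\le n$, and is $k$-convex if $k\ge3$. Then $M$ is isometric to $\Sp^n_+$.
\end{theorem}

In the upper half-space model of $\Hy^{n+1}$, the incorporation condition means Definition~\ref{de:inc} with
\[
   P=\{x^{n+1}=1\},\qquad T=\{r<x^{n+1}\}.
\]

\begin{theorem}\label{th:H}
Let $M\subset\Hy^{n+1}$ satisfy the incorporation condition. If $\sigma_k\ge2^{k/2}\binom nk$ on $M$ for some $1\le k\le n$, then $M$ is isometric to $\Sp^n_+$. If $k\le2$, or if $M$ is $k$-convex, condition \textup{(iii)} may be omitted.
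\end{theorem}

\begin{theorem}\label{th:Hg}
Let $M\subset\Hy^{n+1}$ be the graph of a positive function $u\in C^2(D)\cap C^0(\overline D)$ with $u=1$ on $\partial D$. Suppose that over $D$ it has $\sigma_k\ge2^{k/2}\binom nk$ for some $1\le k\le n$, and is $k$-convex if $k\ge3$. Then $M$ is isometric to $\Sp^n_+$.
\end{theorem}

By the Gauss equation, the curvature hypothesis for $k=2$ is $R\ge n(n-1)$ in all four statements. Theorems~\ref{th:E} and~\ref{th:H} are the main results of \cite{HuW}, in the stronger form, without $k$-convexity, given in the note added in proof there. The last sentence of each is a by-product of our argument. So is the weaker regularity in Theorem~\ref{th:Hg}, where \cite{HuW} requires $u\in C^1(\overline D)$. Theorem~\ref{th:Eg} is included only because it follows at no cost: for $k\ge2$ it has a short integral proof in \cite{HuW}, and uniqueness of this kind for the mean curvature equation goes back to Finn \cite{F} and Giusti \cite{G}.

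Huang and Wu reduce the problem to the mean curvature and slide a round ball down $T$, and we keep both ideas. The difficulty is that the equator of the ball runs along $\partial T$, where it may hit $\partial M$. They treat an interior contact by the strong maximum principle. At a boundary contact they use the boundary point lemma to show that the ball can pass through $\partial M$, and then they slide it again. This requires both principles for the quasilinear mean curvature operators of the two spaces. The related theorems of Souam \cite{S} and Chen--Ma--Wang \cite{CMW} also rest on the strong maximum principle. They concern hypersurfaces that agree with the model outside a compact set, or to second order along the boundary.

Our observation is that one should slide a slightly deformed ball. We narrow its waist, so that it never meets $\partial T$. We also arrange that on its lower half the mean curvature is \emph{strictly} too small for a contact, except near one point $y$ that we are free to choose. The contact must then occur near $y$, and since $y$ is arbitrary, $M$ contains an entire hemisphere. There is no boundary contact to analyze and no differential equation to study, and neither the strong maximum principle nor the boundary point lemma is used. The exponential factor in the deformation is modeled on Hopf's classical barrier \cite{Ho}.

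Section~\ref{se:E} contains the proof in Euclidean space. Section~\ref{se:H} gives the notation in which the same proof applies to hyperbolic space. The Appendix records the parity argument that provides two sides for the relevant part of $M$.

\section{Hypersurfaces in Euclidean Space}\label{se:E}

Let $e=(0,\dots,0,1)$ and let $\gamma(t)=te$ be the axis of $T$. In polar coordinates $\gamma(t)+\rho p$, with $\rho\ge0$ and $p\in\Sp^n$, the metric is $d\rho^2+f(\rho)^2g_{\Sp^n}$, where $f(\rho)=\rho$. The model sphere has radius $a=1$ and principal curvatures $c=1$. We keep the letters $f,a,c$ for the sake of Section~\ref{se:H}, and note that
\begin{equation}\label{eq:f}
   f(a)=1,\qquad f'(a)=c,\qquad (f'/f)'=-1/f^2 .
\end{equation}
Let $B_t$ be the open ball of radius $a$ about $\gamma(t)$, so that $T=\bigcup_tB_t$. For $p\in\Sp^n$ set
\[
   x(t,p)=\gamma(t)+ap,\qquad h(p)=-\langle p,e\rangle .
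\]
Thus $\{h>0\}$ is the open lower hemisphere. We write $\Delta$ for the Laplacian of $\Sp^n$, and begin with three elementary facts about balls.

\begin{lemma}\label{le:ball}
\leavevmode
\begin{enumerate}[\upshape (a)]
\item If $h(p)>0$, then $x(t,p)\in B_{t'}$ for $t'$ slightly smaller than $t$. If $h(p)<0$, the same holds for $t'$ slightly larger than $t$. In both cases $x(t,p)\in T$.
\item If $h(p)=0$ and $\theta>0$ is small, then $x(t,p\cos\theta+e\sin\theta)$ is at distance $a-\theta^2/(2c)+o(\theta^2)$ from a point $\gamma(t')$ with $t'>t$.
\item For $\varphi\in C^\infty(\Sp^n)$, the hypersurface $\rho=a+\varepsilon\varphi(p)$ has, for the inward normal, mean curvature
\[
    nc-\varepsilon(\Delta\varphi+n\varphi)+O(\varepsilon^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The derivative of $t'\mapsto\operatorname{dist}(\gamma(t'),x(t,p))$ at $t'=t$ is $h(p)$.

(b) Drop a perpendicular to the axis. Its foot lies above $\gamma(t)$, and by the law of sines its length $d$ satisfies $f(d)=f(a)\cos\theta$. Now use \eqref{eq:f}.

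(c) The gradient of $\rho-\varepsilon\varphi$ has length $1+O(\varepsilon^2)$ in $C^1$ near $\rho=a$. Up to $O(\varepsilon^2)$, the mean curvature is therefore the ambient Laplacian of this function, which is $nf'/f-\varepsilon f^{-2}\Delta\varphi$. Put $\rho=a+\varepsilon\varphi$ and use \eqref{eq:f}.
\end{proof}

The deformation is given by the next lemma.

\begin{lemma}\label{le:barrier}
Let $y\in\Sp^n$ with $h(y)>0$, let $\lambda>n/(2h(y))$, and put
\[
   s(p)=\langle p,y\rangle,\qquad \varphi=h\exp\big(\lambda(1+s)\big)-1 .
\]
If $h(p)\ge0$ and $(\Delta\varphi+n\varphi)(p)\le0$, then $h(p)>0$ and $1-s(p)<(n+2)/\lambda$.
\end{lemma}

\begin{proof}
We have $\Delta h=-nh$, $\Delta s=-ns$, $|\nabla s|^2=1-s^2$ and $\langle\nabla h,\nabla s\rangle=h(y)-hs$. Writing $w=\exp(\lambda(1+s))\ge1$, we obtain
\[
   \Delta\varphi+n\varphi=\big[2\lambda w\,h(y)-n\big]+\lambda wh\big[\lambda(1-s^2)-(n+2)s\big].
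\]
The first bracket is positive. Hence at $p$ we have $h>0$ and $\lambda(1-s^2)<(n+2)s$. This gives $s>0$, and then $1-s\le1-s^2<(n+2)/\lambda$.
\end{proof}

Let $W\supset T$ be open, and let $N$ be a bounded connected $C^2$ hypersurface without boundary that is a relatively closed subset of $W$. We say that $N$ \emph{separates the ends in $W$} if $W\setminus N$ is the union of two disjoint open sets, the \emph{sides}, such that the two normals at each point of $N$ point into different sides, and $\gamma(t)$ and $\gamma(-t)$ lie in different sides for large $t$. Such an $N$ necessarily meets the axis.

\begin{prop}\label{pr:main}
If $N$ separates the ends in $W$ and $|H|\ge nc$ on $N$, then $N$ is the open lower or upper half of a sphere $\partial B_m$.
\end{prop}

\begin{proof}
The mean curvature vector never vanishes, so it points into the same side $W_+$ all along $N$. After a reflection reversing the axis, we may assume that $\gamma(t)\in W_+$ for large $t$. Define the finite number
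\[
   m=\sup\{t: B_t\cap N\ne\emptyset\},
\]
and let $\Sigma=\{x(m,y):h(y)>0\}$ be the open lower half of $\partial B_m$.

\smallskip
\emph{Step 1: $\Sigma\subset N$.} Take $y$, $\lambda$ and $\varphi$ as in Lemma~\ref{le:barrier}. For small $\varepsilon>0$ consider the deformed balls
\[
   K_t=\{\gamma(t)+\rho p:\ p\in\Sp^n,\ 0\le\rho\le a+\varepsilon\varphi(p)\},
\]
which are translates of one another along the axis. They lie in $T$. Indeed, $K_t\setminus B_t$ is within $O(\varepsilon)$ of the compact set $\{x(t,p):\varphi(p)\ge0\}$, and this set lies in $T$ because $\varphi\ge0$ forces $h>0$.

Any given point of $B_t$ lies in $K_t$ once $\varepsilon$ is small. Since $N$ is bounded and closed in $W$, there is thus a largest $t=t_\varepsilon$ for which $K_t$ meets $N$, the numbers $t_\varepsilon$ are bounded, and $\liminf_{\varepsilon\to0}t_\varepsilon\ge m$.

The connected set $\bigcup_{t>t_\varepsilon}K_t$ misses $N$, so it lies in $W_+$, and it contains the interior of $K_{t_\varepsilon}$. Hence $\partial K_{t_\varepsilon}$ touches $N$ from the side $W_+$, at some point $\gamma(t_\varepsilon)+(a+\varepsilon\varphi(p_\varepsilon))p_\varepsilon$. By the second derivative test, its mean curvature there is at least that of $N$, and so at least $nc$. Lemma~\ref{le:ball}(c) gives $(\Delta\varphi+n\varphi)(p_\varepsilon)\le O(\varepsilon)$. Along a sequence $\varepsilon\to0$ we have $(t_\varepsilon,p_\varepsilon)\to(t,p)$, where
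\[
    t\ge m,\qquad x(t,p)\in\overline N,\qquad (\Delta\varphi+n\varphi)(p)\le0 .
\]

No ball $B_{t'}$ with $t'>m$ meets $\overline N$. Therefore $h(p)\ge0$, by Lemma~\ref{le:ball}(a). Lemma~\ref{le:barrier} now gives $h(p)>0$ and $1-\langle p,y\rangle<(n+2)/\lambda$, and Lemma~\ref{le:ball}(a) then excludes $t>m$. So $x(m,p)\in\overline N$, and $p\to y$ as $\lambda\to\infty$. We conclude that $x(m,y)\in\overline N\cap T\subset N$.

\smallskip
\emph{Step 2: $N$ stops at the equator.} Suppose that $z=x(m,p)\in N$ with $h(p)=0$. The $C^2$ hypersurfaces $N$ and $\partial B_m$ share the open piece $\Sigma$, whose closure contains $z$. By continuity they agree to second order at $z$. Hence $x(m,p\cos\theta+e\sin\theta)$ is within $o(\theta^2)$ of $N$. By Lemma~\ref{le:ball}(b), $N$ meets some $B_{t'}$ with $t'>m$, which is impossible. Thus $\Sigma$ is closed in $N$. It is also open in $N$, so $N=\Sigma$.
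\end{proof}

To pass from $\sigma_k$ to $H$, put $H_j=\sigma_j/\binom nj$. The Newton--Maclaurin inequalities \cite{HLP} state that $H_1^2\ge H_2$ always, and that
\begin{equation}\label{eq:Mac}
   H_1\ge H_2^{1/2}\ge\dots\ge H_k^{1/k}\qquad\text{whenever } H_1,\dots,H_k>0 .
\end{equation}
Our curvature hypothesis reads $H_k\ge c^k$. It therefore implies
\begin{equation}\label{eq:H}
   |H|\ge nc
\end{equation}
if $k\le2$ or the hypersurface is $k$-convex.

\begin{proof}[Proof of Theorem~\ref{th:E}]
Let $W$ be the complement of $P\setminus\Omega$ in the ambient space. Condition (ii) gives $T\subset W$ and $\overline T\setminus W\subset\partial M$. By Lemma~\ref{le:top} in the Appendix, some component $N$ of $M\cap W$ separates the ends in $W$.

Assume \eqref{eq:H}. By Proposition~\ref{pr:main}, $N$ is an open hemisphere of radius $a$. Since $N$ is closed in $W$, its equator lies in $\overline T\setminus W\subset\partial M$. Hence $N$ is both open and closed in the connected set $M\setminus\partial M$. So $M=\overline N$, which is isometric to $\Sp^n_+$ because $f(a)=1$.

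It remains to deduce \eqref{eq:H} from (iii) when $k$-convexity is not assumed. Here we follow the remark of P.~Guan recorded in \cite{HuW}. Let $G$ be the set of points of $M$ at which $H_1,\dots,H_k>0$ for one of the two normals. It is open. It is also closed, because \eqref{eq:Mac} improves these inequalities to $H_j\ge c^j$. Now $N$ meets the axis, and by (iii) it does so on or below $P$. As $\partial M\subset P$, the minimum of $x^{n+1}$ on $M$ is attained at an interior point. Comparison with the level set of $x^{n+1}$ shows that the principal curvatures there are non-negative for the upward normal. At least $k$ of them are positive, since $\sigma_k\ne0$, so this point lies in $G$. Thus $G=M$, and \eqref{eq:H} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Eg}]
The graph over $D$ separates the ends in $W=T$ and satisfies \eqref{eq:H}. By Proposition~\ref{pr:main} it is an open unit hemisphere, and $M$ is its closure.
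\end{proof}

\section{Hypersurfaces in Hyperbolic Space}\label{se:H}

In the upper half-space model, the vertical axis is the unit speed geodesic $\gamma(t)=\exp(t)\,e$. The translations along it are the dilations $x\mapsto\exp(t)\,x$, and the isometry $x\mapsto x/|x|^2$ is a reflection reversing it. We now let $\gamma(t)+\rho p$ denote the point at distance $\rho$ from $\gamma(t)$ on the geodesic with initial direction $p\in\Sp^n$. The metric is again $d\rho^2+f(\rho)^2g_{\Sp^n}$, and \eqref{eq:f} holds, with
\[
    f(\rho)=\sinh\rho,\qquad a=\operatorname{arcsinh}1,\qquad c=\cosh a=\sqrt2 .
\]
Define $B_t$, $x(t,p)$ and $h$ as before. The distance $d$ from a point to the axis satisfies $\sinh d=r/x^{n+1}$. Hence
\[
    T=\{r<x^{n+1}\}=\{d<a\}=\bigcup_tB_t .
\]
In other words, the cone in the hyperbolic incorporation condition is the tube swept out by the model ball.

The proof of Lemma~\ref{le:ball} used only the first variation of distance, the law of sines, the polar form of the metric, and \eqref{eq:f}. It is therefore valid in $\Hy^{n+1}$ as written. Lemma~\ref{le:barrier} concerns $\Sp^n$ alone. Consequently Proposition~\ref{pr:main} and its proof hold word for word in $\Hy^{n+1}$.

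\begin{proof}[Proof of Theorem~\ref{th:H}]
The hypothesis is again $H_k\ge c^k$, and $\overline T\cap P$ is again the closure of $T\cap P$. The level sets of $x^{n+1}$ are horospheres, with principal curvatures $1$ for the upward normal, so the comparison at a lowest point remains valid. The proof of Theorem~\ref{th:E} thus applies without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Hg}]
Let $W$ be the complement of $P\setminus T$, and let $N$ be the graph over $D$. Then $N$ is bounded in $\Hy^{n+1}$ and closed in $W$. Extend $u$ continuously by $1$ outside $D$. The open sets $\{x^{n+1}>u\}$ and $\{x^{n+1}<u\}$ make up $W\setminus N$, and they show that $N$ separates the ends in $W$. By \eqref{eq:H} and Proposition~\ref{pr:main}, $M=\overline N$ is half of a geodesic sphere of radius $a$. As $\sinh a=1$, it is isometric to $\Sp^n_+$.
\end{proof}

\section{Appendix: Separation}

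In \cite{HuW}, $M$ is oriented by closing it up with $\Omega$. Since $M$ is allowed to cross $\Omega$, we use the following lemma in place of that step. It relies only on the homotopy invariance of intersection numbers modulo $2$ \cite[Chapter~2]{GP}, and the construction of the sides is the standard one (compare Samelson \cite{Sa}). The lemma and its proof apply to both ambient spaces.

\begin{lemma}\label{le:top}
Let $M$ satisfy \textup{(i)} and \textup{(ii)} of Definition~\ref{de:inc}, and let $W$ be the complement of $P\setminus\Omega$. Then some component of $M\cap W$ separates the ends in $W$.
\end{lemma}

\begin{proof}
Let $C$ be the vertical cylinder over $\Omega$, and let $U_\pm$ be the union of $C$ with the open region above, respectively below, $P$. Each $U_\pm$ is simply connected, since its loops can be pushed vertically into that region. As $U_+\cap U_-=C$ is connected, $W=U_+\cup U_-$ is simply connected.

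Each component $N$ of $M\cap W$ is a bounded hypersurface without boundary, closed in $W$. Loops in $W$ are contractible, so those transverse to $N$ cross it an even number of times. The parity of the number of crossings along a path from a base point therefore divides $W\setminus N$ into two open sides, and crossing $N$ changes the side.

Perturb a compact part of the axis within $T$ so that it is transverse to $M$ and still crosses $P$ exactly once, transversally. Since $M$ and $\overline\Omega$ have the same boundary, together they form a compact cycle modulo $2$. Its intersection number with the perturbed axis is zero, because the cycle can be contracted to a point off that curve. The curve crosses $\Omega$ once, so it crosses $M$ an odd number of times. It therefore crosses some component $N$ an odd number of times, and its two ends lie in different sides of this $N$.
\end{proof}

\end{document}
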